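\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ATT}{\mathrm{ATT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Pseudo-Panel Event Studies with\\ Dynamic Selection on Unobservables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Repeated cross-sections do not show which untreated respondents will later be treated. Existing pseudo-panel event studies fill this gap by ruling out selection on unobservables. This paper determines when treatment effects are identified if timing instead depends arbitrarily on an unobserved state that changes over time. Parallel trends is not imposed, and effects may vary freely with cohort, date and state. The state is Markov, and covariate cells share its law of motion and the outcome distributions given the state. When outcomes are informative about the state, an observable balancing condition is sufficient for identification and, in regular finite models, necessary. With $K$ states, $q$ outcome values and $L=\lceil (K-1)/(q-1)\rceil$, a cohort-time effect is generically identified if and only if there are at least $L$ waves before treatment, $L$ waves from the outcome date onward, and $(L+1)K$ cells. For a binary outcome the threshold is $K^2$ cells. I also obtain the optimal estimation rate under weak identification and an asymptotically normal estimator that uses two respondents per cell and wave.
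\end{abstract}

\section{Introduction}

Event studies around a first birth show large and lasting losses in mothers' employment and earnings \citep{kls}. They require long panels, which most countries lack. \citet{kleven} and \citet{atlas} therefore estimate these child penalties from repeated cross-sections. A cross-section dates past births but cannot identify future parents, so matched childless respondents, or donors, stand in for parents before the birth. \citet{kim} supplies the econometric theory of this design. His identification theorem combines parallel trends with conditional independence: given the matching variables, mean untreated outcomes must be unrelated to future fertility. He derives the bias that arises otherwise and leaves the relaxation of this assumption for future work.

The difficulty goes beyond permanent differences between parents and donors. People may time a birth in response to a promotion, a stalled career or a new partner, and the cost of a child may depend on the same circumstances. Such selection generally violates parallel trends even in a panel. It might seem impossible to correct when each person is seen once and nobody is known to be a future parent.

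This paper shows that it can be corrected and determines exactly which data are needed. Each person has a latent Markov state. The birth hazard is an unrestricted function of the state, the date and the covariate cell. Untreated and treated outcomes depend on the state through unrelated, unknown distributions. Cells may differ in composition and in fertility behavior, but they share the law of motion of the state and the outcome distributions given the state.

Identification rests on an accounting identity. Those who leave the donor pool reappear as parents, so the latent composition of the pool follows a linear system whose input is the composition of new parents. Parents' post-birth records measure this input, even though childbirth has changed them. Signed combinations of cells obey the same system. Consider two synthetic populations that look alike until date $f$, one of which then lacks exactly the parents of interest. Its additional donors are distributed as those parents would have been without a child.

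I first show that weights of this kind identify the whole counterfactual distribution at each event time (Theorem~\ref{thm:suff}). Neither the hazards nor the latent states have to be recovered. I then prove a quantitative converse (Theorem~\ref{thm:nec}). In regular models with finitely many cells or states, the event study is identified if and only if the weights exist. If the required weights are large, every estimator is imprecise.

The main result turns this condition into exact data requirements (Theorem~\ref{thm:count}). With $K$ states and at least $K$ outcome values, two waves and $2K$ cells generically identify the effect at birth. With employment status alone, $K-1$ waves on either side and $K^2$ cells do so. None of these numbers can be lowered, and a surplus of one kind of data cannot replace a shortage of another.

For estimation, a regression across cells attains the lower bound of Theorem~\ref{thm:nec} without knowledge of the strength of identification. A split-sample version is asymptotically normal with two respondents per cell and wave. This case is relevant in practice, since the median fine cell in \citet{kim} has between 4 and 11 donors. Extensions cover continuous states and the recovery of parents' pre-birth outcomes.

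Several literatures are related. For repeated cross-sections, \citet{bg} use a proxy for missing treatment status and retain parallel trends. The fuzzy designs of \citet{dcdh} obtain point identification with heterogeneous effects from a group whose treatment rate is stable. Here the treatment rate may rise in every cell at every date. \citet{ck}, \citet{ishimaru} and \citet{ahn} replace parallel trends by latent factors, states or types, and work with panels in which treatment groups are known before treatment. Learning dynamics from aggregates goes back to \citet{ljz}, \citet{deaton} and \citet{moffitt}. The view that groups share a mechanism and differ in composition appears in \citet{ai} and \citet{shi}, and the use of injective proxies follows \citet{miao}. Once the linear system is in place, the proof of Theorem~\ref{thm:suff} is the superposition argument of data-driven simulation in control theory \citep{willems,mr}. To my knowledge, the representation of censored treatment timing as such a system, the converse within the class of probability models and the resulting thresholds are new.

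Section~\ref{sec:id} presents the model and the identification results. Section~\ref{sec:est} treats estimation, Section~\ref{sec:ext} gives the extensions and Section~\ref{sec:con} concludes. Proofs are in the Appendix.

\section{Framework and Identification}\label{sec:id}

I condition throughout on gender and year of birth, so age and calendar effects are unrestricted. Waves are $t=0,\dots,T$, and the population consists of those who are childless at date $0$. The first-birth date is $F\in\{1,\dots,T,\infty\}$, where $\infty$ means no birth by $T$. Fixed characteristics $X$ define \emph{cells}. The record $Y_t$ may be a vector and may include time-varying variables such as marital status. There is no anticipation: $Y_t=Y_t(\infty)$ for $t<F$, and $Y_t=Y_t(F)$ for $t\ge F$. All variables take values in standard Borel spaces. For a bounded function $y$ of the record and a cohort with $\Pr(F=f)>0$, the target is
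\[
\ATT(f,t)=\E[y(Y_t(f))-y(Y_t(\infty))\mid F=f],\qquad f\le t.
\]
The child penalty is the difference between this effect for men and for women.

Wave $t$ reveals only the distribution of $(X,Y_t,F_t)$, where $F_t=\min(F,t+1)$. Equivalently, the data give the distribution of $X$ and the donor and parent measures
\[
a_t(x)=\Pr(Y_t\in\cdot\,,F>t\mid X=x),\qquad
c_{j,r}(x)=\Pr(Y_r\in\cdot\,,F=j\mid X=x),\quad r\ge j.
\]
Write $c_j=(c_{j,j},\dots,c_{j,T})$. The missing object is $\kappa_{f,t}=\Pr(Y_t(\infty)\in\cdot\,,F=f)$, because
\begin{equation}\label{eq:att}
\ATT(f,t)=\frac{\ip{y}{\E c_{f,t}(X)-\kappa_{f,t}}}{\ip{1}{\E c_{f,t}(X)}},\qquad \ip{g}{m}=\int g\,dm.
\end{equation}
For a Markov kernel $Q$ and a finite signed measure $m$, let $Qm=\int Q(\cdot\mid u)\,m(du)$. The norm $\|\cdot\|$ of a tuple of measures is the sum of their total variation norms.

\begin{assumption}[Latent Markov Selection]\label{as:markov}
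There are latent states $U_0,\dots,U_T$ and Markov kernels $P_t$, $B_t$, $C_{j,r}$, common to all cells, such that:
(i) the law of $U_t$ given $(U_{t-1},X,F_t)$ is $P_t(\cdot\mid U_{t-1})$;
(ii) the law of $Y_t(\infty)$ given $(U_t,X,F_t)$ is $B_t(\cdot\mid U_t)$;
(iii) for $r\ge j$, the law of $Y_r(j)$ given $(U_{j-1},X)$ and $F=j$ is $C_{j,r}(\cdot\mid U_{j-1})$.
\end{assumption}

The path $U_t$ is the one a person would follow without a child. It can contain ability, persistent career shocks and lagged outcomes. No restriction is placed on the law of $U_0$ given $X$ or on the hazard
\[
h_t(u,x)=\Pr(F=t\mid F\ge t,U_{t-1}=u,X=x).
\]
Parents and donors in the same cell can therefore differ in both levels and trends. The kernels $C_{j,r}$ are unrelated to each other and to $B_r$, which permits selection on gains. The substantive restriction is that the cell affects outcomes only through the state and the birth date.

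\subsection{Identification by Balancing}

Define the latent compositions of donors and of new parents,
\[
s_t(x)=\Pr(U_t\in\cdot\,,F>t\mid X=x),\qquad p_t(x)=\Pr(U_{t-1}\in\cdot\,,F=t\mid X=x).
\]
Let $C_j=(C_{j,j},\dots,C_{j,T})$ and $P_{t:j}=P_t\cdots P_{j+1}$, with $P_{j:j}=I$. A \emph{trajectory} is any collection of finite signed measures satisfying
\begin{equation}\label{eq:system}
s_t=P_t(s_{t-1}-p_t),\qquad a_t=B_ts_t,\qquad c_t=C_tp_t.
\end{equation}
Fix a cohort $f$. Its \emph{target trajectory}, marked by a star, has $s_0^*=0$, $p_f^*=-\E p_f(X)$ and $p_j^*=0$ for $j\ne f$.

\begin{lemma}[Linear Representation]\label{lem:linear}
(a) Under Assumption~\ref{as:markov}, almost every cell follows \eqref{eq:system}. The target trajectory has $a_t^*=0$ for $t<f$ and $a_t^*=\kappa_{f,t}$ for $t\ge f$.
(b) Conversely, take any Markov kernels and any measurable family of trajectories in which $s_0(x)$ is a probability measure and $0\le p_t(x)\le s_{t-1}(x)$. Some model satisfying Assumption~\ref{as:markov} generates them.
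\end{lemma}

The hazards do not appear in \eqref{eq:system}. To use this fact, the records must be informative about the state. Fix integers $1\le L\le\bar t\le T$.

\begin{assumption}[Observability]\label{as:obs}
The following maps are injective on finite signed measures:
(i) $C_j$, for $1\le j\le\bar t$;
(ii) $O_j=(B_j,\,B_{j+1}P_{j+1:j},\dots,B_{j+L-1}P_{j+L-1:j})$, for $0\le j\le\bar t-L$.
\end{assumption}

Groups with different latent compositions must thus differ in the marginal distribution of some wave. No single wave has to reveal the composition, so a binary outcome is compatible with many states.

For $t\ge L$, the \emph{latent window} and the \emph{observed window} of a trajectory are
\[
\omega_t=(s_{t-L};\,p_{t-L+1},\dots,p_t),\qquad
z_t=(a_{t-L},\dots,a_{t-1};\,c_{t-L+1},\dots,c_t).
\]
By \eqref{eq:system}, $z_t=Z_t\omega_t$ and $a_t=A_t\omega_t$ for linear maps $Z_t$ and $A_t$ determined by the kernels. Each entry of the target window $z_t^*$ is zero, $-\E c_f(X)$, or an earlier counterfactual $\kappa_{f,j}$ with $j<t$.

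\begin{theorem}[Identification of Counterfactual Distributions]\label{thm:suff}
Let Assumptions~\ref{as:markov} and~\ref{as:obs} hold, and let $L\le f\le t\le\bar t$. Suppose that for each $j=f,\dots,t$ an integrable weight $w_j(X)$ solves
\begin{equation}\label{eq:balance}
\E[w_j(X)\,z_j(X)]=z_j^*.
\end{equation}
Then, for every choice of solutions,
\begin{equation}\label{eq:formula}
\kappa_{f,j}=\E[w_j(X)\,a_j(X)],\qquad j=f,\dots,t.
\end{equation}
Hence $\kappa_{f,j}$ and $\ATT(f,j)$ are identified for $j=f,\dots,t$.
\end{theorem}

At $j=f$, equation \eqref{eq:balance} contains only observed quantities. Formula \eqref{eq:formula} then supplies the right-hand side for the next date. Whether the weights exist is therefore a property of the observed distributions. The condition requires fertility behavior to vary across cells, but it does not require a cell with no births or a monotone ordering of cells.

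For an example, take two latent states, binary employment and $T=f$. In cell $x$, let $N_x^-$ be the share childless at $f-1$ and $E_x^-$ the share both childless and employed at that date. Let $N_x$ be the share with a birth at $f$, and $E_x$ the share with a birth at $f$ who are employed at $f$. The share childless and employed at $f$ is exactly
\[
\theta_1N_x^-+\theta_2E_x^--\theta_3N_x-\theta_4E_x,
\]
with coefficients common to all cells. Four cells in general position determine $\theta$. If new parents have employment rate $e$, their counterfactual rate is $\theta_3+\theta_4e$. Each further cell provides a testable restriction.

\begin{remark}[Cell-specific effects]
Theorem~\ref{thm:suff} uses parents' records only to measure $p_j$. Suppose a subvector of these records satisfies Assumptions~\ref{as:markov}(iii) and~\ref{as:obs}(i), and only that subvector enters $z_j$. The treated outcome of interest may then depend on the cell in any way.
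\end{remark}

\subsection{Necessity of Balance}

A failure of \eqref{eq:balance} does not by itself rule out identification. Other waves, the restrictions linking different dates and the nonnegativity of probabilities all carry information. I now show that they cannot replace balance when the model is regular.

\begin{assumption}[Regularity at Date $t$]\label{as:reg}
(i) There are $\eta>0$ and probability measures $\mu_j$, $\lambda_{j,r}$ such that, for all $x$ and $u$, the measures $s_0(x)$, $P_j(\cdot\mid u)$ and $C_{j,r}(\cdot\mid u)$ have densities in $[\eta,1/\eta]$ with respect to $\mu_0$, $\mu_j$ and $\lambda_{j,r}$, and $h_j(u,x)\in[\eta,1-\eta]$.
(ii) Some signed measure $\nu$ with mass zero and bounded $\mu_{t-L}$-density satisfies $B_jP_{j:t-L}\nu=0$ for $t-L<j<t$ and $\ip{y}{B_tP_{t:t-L}\nu}\ne0$.
\end{assumption}

Part (i) keeps the model away from the boundary. Part (ii) says that $L$ is not needlessly large: some difference in composition that matters at $t$ is invisible in the preceding $L-1$ waves. For $L=1$ it says only that the state predicts the next outcome.

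For $n\in\{1,2,\dots,\infty\}$ and $\|w\|_2^2=\E[w(X)^2]$, define the \emph{cost of balance}
\begin{equation}\label{eq:delta}
\Delta_n(f,t)=\inf_{\|w\|_2<\infty}\Big\{\big\|\omega_t^*-\E[w(X)\,\omega_t(X)]\big\|+n^{-1/2}\|w\|_2\Big\}.
\end{equation}
It trades remaining imbalance against sampling noise and plays the role of the modulus of continuity in \citet{donoho}.

\begin{theorem}[Lower Bound]\label{thm:nec}
Let Assumptions~\ref{as:markov}--\ref{as:reg} hold, and let $L\le f\le t\le\bar t$. There is $c_0>0$ with the following property. For every $n$, some model with the same state spaces satisfies Assumptions~\ref{as:markov} and~\ref{as:obs} and has an effect $\ATT'(f,t)$ with
\[
|\ATT'(f,t)-\ATT(f,t)|\ge c_0\,\Delta_n(f,t).
\]
If $n=\infty$, the two models give the same distribution of every wave. If $n<\infty$, their laws for a sample of $n$ independent draws per wave assign probabilities within $1/2$ of each other to every event. The constant $c_0$ depends only on $T$, $\eta$, the bound on the density of $\nu$ and $\ip{y}{B_tP_{t:t-L}\nu}$.
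\end{theorem}

Any estimator therefore errs by at least $c_0\Delta_n(f,t)/2$, with probability at least $1/4$, under one of the two models. I call a parameter identified in a class if all models in the class with the same wave distributions give it the same value.

\begin{corollary}[Exact Identification Condition]\label{cor:iff}
Suppose that there are finitely many cells or finitely many states. Let Assumptions~\ref{as:markov} and~\ref{as:obs} hold, and let Assumption~\ref{as:reg} hold at dates $f,\dots,t$, where $L\le f\le t\le\bar t$. Then $(\ATT(f,f),\dots,\ATT(f,t))$ is identified in the class defined by Assumptions~\ref{as:markov} and~\ref{as:obs} if and only if \eqref{eq:balance} has a solution for each $j=f,\dots,t$.
\end{corollary}

\subsection{Exact Data Requirements}

Let $\mathcal M(K,q,G)$ contain all models that satisfy Assumption~\ref{as:markov} with $K\ge2$ states at each date, $q\ge2$ values of the record and $G$ cells. Its parameters are the cell probabilities, initial distributions, hazards and kernels. They range over a product of simplices and cubes, which carries Lebesgue measure. Observability is not imposed on this class.

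\begin{theorem}[Waves and Cells]\label{thm:count}
Let $y$ be nonconstant and $L=\lceil (K-1)/(q-1)\rceil$. For almost every parameter value and all $1\le f\le t\le T$, the effect $\ATT(f,t)$ is identified in $\mathcal M(K,q,G)$ if and only if
\begin{equation}\label{eq:count}
f\ge L,\qquad T-t+1\ge L,\qquad G\ge(L+1)K.
\end{equation}
Under \eqref{eq:count}, the entire measure $\kappa_{f,t}$ is identified by \eqref{eq:balance} and \eqref{eq:formula}.
\end{theorem}

The first inequality counts waves before the birth, and the second counts waves from the outcome date onward. For $q\ge K$ the cell threshold is $2K$, and for $q=2$ it is $K^2$. It does not grow with the horizon $t-f$. Identification is global and can be verified from the wave distributions: the proof shows that it holds whenever the observed windows span a space of dimension $(L+1)K$ at dates $f,\dots,t$.

\begin{remark}[Comparison with matching]
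These conditions and those of \citet{kim} are not nested. Matching allows outcomes to depend directly on the cell and excludes selection within it. I allow selection within cells and link the cells through common kernels. Some link is unavoidable here. With cell-specific kernels, each cell would be a separate problem with $G=1$, for which Theorem~\ref{thm:count} gives generic non-identification.
\end{remark}

\section{Estimation}\label{sec:est}

In this section the record takes $q$ values, so observed measures are vectors. Assumptions~\ref{as:markov} and~\ref{as:obs} hold, and $L\le f\le t\le\bar t$. Since $Z_j$ is injective (Appendix~\ref{app:suff}), there is a matrix $\Gamma_j$ such that
\begin{equation}\label{eq:gamma}
a_j=\Gamma_jz_j\quad\text{on every trajectory}.
\end{equation}
Across cells, this is a regression of donor totals on lagged donor totals and parent totals. On the target trajectory, it reads $\kappa_{f,j}=\Gamma_jz_j^*$. Given estimates $\hat\Gamma_j$, I set
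\begin{equation}\label{eq:recursion}
\hat\kappa_{f,j}=\hat\Gamma_j\hat z_j^*,\qquad j=f,\dots,t,
\end{equation}
where $\hat z_j^*$ is built from the earlier $\hat\kappa_{f,i}$ and the sample frequencies of cohort $f$. Substitution in \eqref{eq:att} gives $\widehat{\ATT}(f,t)$.

\subsection{The Optimal Rate with a Fixed Number of Cells}

Suppose there are $G$ cells with probabilities $\pi_x\ge\underline\pi>0$, and $n$ independent draws per wave. Let $\hat a_j(x)$ and $\hat z_j(x)$ be the sample frequencies that estimate $\pi_xa_j(x)$ and $\pi_xz_j(x)$. Given a bound $M$, let $\hat\Gamma_j$ minimize $\sum_x\|\hat a_j(x)-\Gamma\hat z_j(x)\|$ over matrices of operator norm at most $M$.

\begin{prop}[Upper Bound]\label{prop:rate}
If \eqref{eq:gamma} holds with $\|\Gamma_j\|\le M$ for $j=f,\dots,t$, then
\[
\E\max_{f\le j\le t}\|\hat\kappa_{f,j}-\kappa_{f,j}\|\le c_1\max_{f\le j\le t}\Delta_n(f,j),
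\]
where $c_1$ depends only on $M$, $G$, $q$, $T$, $\underline\pi$ and a lower bound on $\Pr(F=f)$.
\end{prop}

No rank condition on the cells is used. For fixed regular kernels on finitely many states, this bound and Theorem~\ref{thm:nec} agree up to constants, uniformly over the initial distributions and hazards allowed by Assumption~\ref{as:reg}(i). The cost of balance thus gives the precision with which the counterfactual path can be learned, whether identification is strong, weak or absent.

\subsection{Inference with Two Respondents per Cell}

With many small cells, sampling error in the regressors does not average out \citep{deaton}. I remove it by splitting each cell, following \citet{ak} and \citet{devereux}; see \citet{schur} for related work on unpaired samples. Draw $G$ cells independently from the distribution of $X$. In each cell and wave, draw two new respondents independently. Only the cell label needs to be recorded.

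For $k=1,2$, let $\tilde a_j^k$, $\tilde c_{j,r}^k$ and $\tilde z_j^k$ be the indicator vectors formed from the $k$th respondent of each wave. They are unbiased for $a_j(X)$, $c_{j,r}(X)$ and $z_j(X)$ given the cell. With $\mathbb P_G$ denoting the average over cells, set
\[
\hat\Sigma_j=\mathbb P_G\,\frac12\sum_{k\ne l}\tilde z_j^k(\tilde z_j^l)^\top,\qquad
\hat H_j=\mathbb P_G\,\frac12\sum_{k\ne l}\tilde a_j^k(\tilde z_j^l)^\top,\qquad
\hat\Gamma_j=\hat H_j\hat\Sigma_j^{\#}.
\]
The matrix $\hat\Sigma_j^\#$ inverts the eigenvalues of $\hat\Sigma_j$ above $G^{-1/4}$ and sets the others to zero. Given $L$, the number of states need not be known.

Let $\Sigma_j=\E[z_j(X)z_j(X)^\top]$, $H_j=\E[a_j(X)z_j(X)^\top]$ and $\bar\Gamma_j=H_j\Sigma_j^+$, where $+$ denotes the Moore--Penrose inverse. Put $\psi_r^c=(\tilde c_{f,r}^1+\tilde c_{f,r}^2)/2-\E c_{f,r}(X)$ and, recursively,
\begin{equation}\label{eq:psi}
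\psi_j=\frac12\sum_{k\ne l}(\tilde a_j^k-\bar\Gamma_j\tilde z_j^k)(\tilde z_j^l)^\top\Sigma_j^+z_j^*+\bar\Gamma_j\psi_j^z.
\end{equation}
Here $\psi_j^z$ is obtained from $z_j^*$ by replacing each $\kappa_{f,i}$ with $\psi_i$ and each $\E c_{f,r}(X)$ with $\psi_r^c$.

\begin{prop}[Asymptotic Normality]\label{prop:clt}
Under the conditions of Theorem~\ref{thm:suff}, as $G\to\infty$,
\[
\sqrt G\,\{\widehat{\ATT}(f,t)-\ATT(f,t)\}\xrightarrow{d}N(0,\E\psi^2),\qquad
\psi=\frac{\ip{y}{\psi_t^c-\psi_t}-\ATT(f,t)\ip{1}{\psi_t^c}}{\Pr(F=f)}.
\]
The sample variance across cells of the plug-in version of $\psi$ is consistent for $\E\psi^2$.
\end{prop}

This limit is pointwise. Unlike Proposition~\ref{prop:rate}, it does not cover weak identification.

\section{Extensions}\label{sec:ext}

\subsection{Continuous States with Linear Means}

For earnings, a model of conditional means may be more natural than a finite chain. Let $\phi(Y)$ be a finite vector of integrable features that includes $1$ and the outcome of interest. Let $\xi_t\in\R^K$ be an integrable latent vector. Replace Assumption~\ref{as:markov} by
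\begin{gather*}
\E[\xi_t-P_t\xi_{t-1}\mid X,F_t]=0,\qquad \E[\phi(Y_t(\infty))-B_t\xi_t\mid X,F_t]=0,\\
\E[\phi(Y_r(j))-C_{j,r}\xi_{j-1}\mid X,F=j]=0,
\end{gather*}
for unknown matrices $P_t$, $B_t$ and $C_{j,r}$. This covers interactive fixed effects together with autoregressive shocks, and births may respond to both.

Redefine $s_t(x)=\E[\xi_t\mathbf 1\{F>t\}\mid X=x]$ and $p_t(x)=\E[\xi_{t-1}\mathbf 1\{F=t\}\mid X=x]$, and replace each outcome measure by its integral of $\phi$. Multiplying the three restrictions by $\mathbf 1\{F>t\}$ or by a cohort indicator gives Lemma~\ref{lem:linear}(a). Theorem~\ref{thm:suff} then holds with the same proof when the matrices in Assumption~\ref{as:obs} have full column rank. So does Proposition~\ref{prop:clt}, provided the features have finite fourth moments.

The additive model that \citet{kim} uses to illustrate selection bias is the case $\xi_t=(1,\alpha+X'\beta)$ and $L=1$. Four cells with linearly independent windows remove that bias, even if his common event-time profile is replaced by arbitrary cohort-time effects.

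\subsection{Continuous States without Functional Form}

Exact weights may fail to exist when the state has infinite support. A completeness condition on the cells offers another route. Say that $X$ is \emph{complete for $(f,t)$} if, whenever the summands are integrable,
\[
\E\Big[g_0(U_0)+\sum_{j=1}^tg_j(U_{j-1})\mathbf 1\{F=j\}\Bigm|X\Big]=0\ \text{a.s.}
\quad\Longrightarrow\quad g_f(U_{f-1})\mathbf 1\{F=f\}=0\ \text{a.s.}
\]
This is an infinite-dimensional analogue of having enough cells in general position.

\begin{prop}[Identification by a Bridge Equation]\label{prop:bridge}
Let Assumption~\ref{as:markov} hold and let $X$ be complete for $(f,t)$. Suppose that functions $\gamma_j$ and $\delta_{j,r}$, with $\gamma_j(Y_j(\infty))$ and $\delta_{j,r}(Y_r)\mathbf 1\{F=j\}$ integrable, satisfy
\begin{equation}\label{eq:bridge}
\ip{y}{a_t(x)}=\sum_{j<f}\ip{\gamma_j}{a_j(x)}-\sum_{j=1}^t\sum_{r=j}^T\ip{\delta_{j,r}}{c_{j,r}(x)}\quad\text{for almost every }x.
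\end{equation}
Then $\E[y(Y_t(\infty))\mid F=f]=\sum_{r=f}^T\E[\delta_{f,r}(Y_r)\mid F=f]$.
\end{prop}

Equation \eqref{eq:bridge} corresponds to the bridge equation of \citet{miao}, but each of its terms is computed within a single wave. Its solution need not be unique.

\subsection{Recovering Pre-Birth Outcomes}

Reversing the balancing argument recovers the quantity that matching imputes. Suppose that $B_fP_f$ and $C_f$ are injective and that an integrable $w$ satisfies
\[
\E[w(X)a_f(X)]=0,\qquad \E[w(X)c_f(X)]=\E c_f(X).
\]
By \eqref{eq:system}, $\E[w(X)s_{f-1}(X)]=\E[w(X)p_f(X)]=\E p_f(X)$. Hence $\E[w(X)a_{f-1}(X)]=B_{f-1}\E p_f(X)$. This measure equals $\Pr(Y_{f-1}\in\cdot\,,F=f)$ when a birth at $f$ is independent of $Y_{f-1}$ given $(U_{f-1},X)$ and $F\ge f$. Under these conditions, the error in the matched imputation can be measured without a validation panel.

\section{Conclusion}\label{sec:con}

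Repeated cross-sections can identify an event study when treatment timing responds to evolving unobservables and effects depend on the same unobservables. Variation across cells in who becomes a parent takes the place of individual histories. For finite models, Theorem~\ref{thm:count} states exactly how many waves and cells this generically requires.

The approach has two costs. Cells must share the outcome and transition kernels, a restriction with testable implications once cells outnumber the threshold. Precision also deteriorates when cells are similar, and Theorem~\ref{thm:nec} shows that no estimator avoids this. The analysis here is theoretical, and the size of the cost of balance in existing surveys remains to be measured.

\appendix
\numberwithin{equation}{section}
\section{Technical Proofs}

For a signed measure $\nu$ and a bounded function $g$, write $\nu\otimes g$ for the operator $m\mapsto\ip{g}{m}\nu$. A prime marks an alternative model.

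\subsection{Proof of Lemma~\ref{lem:linear} (Linear Representation)}

\begin{proof}
(a) By definition, $s_{t-1}(x)-p_t(x)=\Pr(U_{t-1}\in\cdot\,,F>t\mid X=x)$. The event $\{F>t\}$ is determined by $F_t$, so Assumption~\ref{as:markov}(i) gives the first equation in \eqref{eq:system}. Parts (ii) and (iii) give the other two. For $t\ge f$, the event $\{F=f\}$ is also determined by $F_t$. Repeated use of (i) yields
\[
\Pr(U_t\in\cdot\,,F=f)=P_{t:f-1}\E p_f(X)=s_t^*,
\]
and (ii) gives $\kappa_{f,t}=B_ts_t^*$. For $t<f$, $s_t^*=0$.

(b) Let $h_t(\cdot,x)$ be a jointly measurable version of $dp_t(x)/ds_{t-1}(x)$ with values in $[0,1]$. Given $X=x$, draw a Markov chain with initial law $s_0(x)$ and transitions $P_t$. Using independent uniform variables, let a childless person give birth at $t$ with probability $h_t(U_{t-1},x)$. Draw the potential outcomes from $B_t$ and $C_{j,r}$ with further independent randomization. Assumption~\ref{as:markov} holds, and induction on $t$ shows that the latent compositions are the given ones.
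\end{proof}

\subsection{Proof of Theorem~\ref{thm:suff} (Identification of Counterfactual Distributions)}\label{app:suff}

\begin{proof}
First, $Z_j$ is injective for $L\le j\le\bar t$. If $Z_j\omega=0$, Assumption~\ref{as:obs}(i) makes every component $p_i$ of $\omega$ zero. The donor entries of $Z_j\omega$ then equal $O_{j-L}s_{j-L}$, so $s_{j-L}=0$ by part (ii).

Equation \eqref{eq:balance} says that $Z_j\E[w_j(X)\omega_j(X)]=Z_j\omega_j^*$. Injectivity gives $\E[w_j(X)\omega_j(X)]=\omega_j^*$. Applying $A_j$ and Lemma~\ref{lem:linear}(a) proves \eqref{eq:formula}.

Now take a second model that satisfies Assumption~\ref{as:markov}, has injective maps $Z_f',\dots,Z_t'$ and generates the same data. If its counterfactuals agree with the original ones before date $j$, it has the same $z_j^*$. The same $w_j$ then solves \eqref{eq:balance} in both models, so \eqref{eq:formula} gives $\kappa_{f,j}'=\kappa_{f,j}$. Induction from $j=f$ and \eqref{eq:att} complete the proof.
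\end{proof}

\subsection{Proof of Theorem~\ref{thm:nec} (Lower Bound)}

\begin{proof}
The construction stores a small signal in the direction $\nu$, where it stays invisible until date $t$. Put $b=t-L+1\ge1$ and $\nu_j=P_{j:b-1}\nu$ for $j\ge b-1$. Each $\nu_j$ has mass zero and a bounded $\mu_j$-density. By Assumption~\ref{as:reg}(i) and induction, $s_j(x)$, $p_{j+1}(x)$ and $s_j(x)-p_{j+1}(x)$ have $\mu_j$-densities bounded above and away from zero. These bounds, and the constants in $O(\cdot)$ below, depend only on $T$, $\eta$ and the density bound for $\nu$.

\emph{Step 1: A separating functional.} Consider the space of latent windows whose components are absolutely continuous with respect to the corresponding $\mu_j$. It is a product of $L^1$ spaces and contains $\omega_t^*$ and every $\omega_t(x)$. Let $\mathcal N(\omega)$ be the infimum in \eqref{eq:delta} with $\omega$ in place of $\omega_t^*$. Then $\mathcal N$ is a seminorm, with
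\[
\mathcal N(\omega)\le\|\omega\|,\qquad \mathcal N\big(\E[w(X)\omega_t(X)]\big)\le n^{-1/2}\|w\|_2.
\]
The Hahn--Banach theorem gives a linear functional $\ell$ with $|\ell|\le\mathcal N$ and $\ell(\omega_t^*)=\Delta_n(f,t)$. By the first inequality,
\[
\ell(\omega)=\ip{\ell_0}{s_{b-1}}+\sum_{i=b}^t\ip{\ell_i}{p_i}
\]
for measurable functions bounded by one. The second inequality, with $w(x)=\ell(\omega_t(x))$, gives
\begin{equation}\label{eq:small}
\E[\ell(\omega_t(X))^2]\le1/n.
\end{equation}

\emph{Step 2: A second linear system.} For small $\varepsilon>0$, define
\begin{gather*}
R=I+\varepsilon\,\nu_{b-1}\otimes\ell_0,\qquad M_b=R^{-1}(I-\varepsilon\,\nu_{b-1}\otimes\ell_b),\\
M_j=I-\varepsilon\,\nu_{j-1}\otimes\ell_j\quad(b<j\le t),
\end{gather*}
and $M_j=I$ otherwise. Recall that $(I+\nu\otimes g)^{-1}=I-\nu\otimes g/(1+\ip{g}{\nu})$. For $b\le j\le t$, both $M_j$ and $M_j^{-1}$ therefore have the form $I+\nu_{j-1}\otimes g$ with $\sup|g|=O(\varepsilon)$. Set $P_b'=P_bR$ and $C_j'=C_jM_j^{-1}$, and leave the other kernels unchanged.

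Given any trajectory of the original system, put
\[
e_j=\ip{\ell_0}{s_{b-1}}+\sum_{i=b}^{\min(j,t)}\ip{\ell_i}{p_i}\quad(j\ge b),\qquad
p_j'=M_jp_j,\qquad
s_j'=\begin{cases}s_j,&j<b,\\ s_j+\varepsilon e_j\nu_j,&j\ge b.\end{cases}
\]
This is a trajectory of the new system. At date $b$,
\[
P_b'(s_{b-1}'-p_b')=P_b\{Rs_{b-1}-p_b+\varepsilon\ip{\ell_b}{p_b}\nu_{b-1}\}=s_b+\varepsilon e_b\nu_b.
\]
For $j>b$, $s_{j-1}'-p_j'=s_{j-1}-p_j+\varepsilon e_j\nu_{j-1}$, and applying $P_j$ gives $s_j'$. We have $B_j\nu_j=0$ for $b\le j<t$ and $e_j=\ell(\omega_t)$ for $j\ge t$. The new outputs are therefore
\begin{equation}\label{eq:outputs}
c_j'=c_j\ \ (\text{all }j),\qquad a_j'=a_j\ \ (j<t),\qquad a_j'=a_j+\varepsilon\,\ell(\omega_t)B_j\nu_j\ \ (j\ge t).
\end{equation}

\emph{Step 3: The second system is an admissible model.} The new kernels satisfy
\[
P_b'(\cdot\mid u)=P_b(\cdot\mid u)+\varepsilon\ell_0(u)\nu_b,\qquad
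C_{j,r}'(\cdot\mid u)=C_{j,r}(\cdot\mid u)+g_j(u)\,C_{j,r}\nu_{j-1}\quad(b\le j\le t),
\]
with $\sup|g_j|=O(\varepsilon)$. The added terms have mass zero and densities of order $\varepsilon$, so these are Markov kernels for small $\varepsilon$. Apply the transformation of Step 2 to each cell. Since $|e_j(x)|\le L+1$, all latent densities change by $O(\varepsilon)$, uniformly in $x$. Hence $0\le p_j'(x)\le s_{j-1}'(x)$ whenever $\varepsilon\le\varepsilon_0$, for a sufficiently small $\varepsilon_0$. Also $s_0'(x)=s_0(x)$. Lemma~\ref{lem:linear}(b) now gives a model satisfying Assumption~\ref{as:markov}, with the same law of $X$.

Assumption~\ref{as:obs}(i) holds because each $M_j$ is invertible. For part (ii), only one transition has changed, so $O_j'=O_j+\varepsilon\,v\otimes g$ for some $v$ and $g$ that do not depend on $\varepsilon$. Suppose $O_j'm=0$ with $m\ne0$. Injectivity of $O_j$ implies that $\ip{g}{m}\ne0$, that $v=O_jm_0$ for a unique $m_0$, and that $m=-\varepsilon\ip{g}{m}m_0$. Thus $1+\varepsilon\ip{g}{m_0}=0$, which holds for at most one $\varepsilon$. Choose $\varepsilon\in[\varepsilon_0/2,\varepsilon_0]$ outside these finitely many values.

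\emph{Step 4: The effects differ and the data are close.} The transformation in Step 2 is linear, preserves $s_0$ and acts separately on each $p_j$. It therefore maps the original target trajectory to the new one. By \eqref{eq:outputs},
\[
\kappa_{f,t}'=\kappa_{f,t}+\varepsilon\,\Delta_n(f,t)\,B_t\nu_t.
\]
The parent measures are unchanged, so \eqref{eq:att} gives the stated separation with $c_0=\varepsilon_0|\ip{y}{B_t\nu_t}|/2$.

The law of wave $j$ changes only for $j\ge t$, and only on $\{F>j\}$. Since $|\nu_j|\le O(1)s_j(x)$, we have $|B_j\nu_j|\le O(1)a_j(x)$. The likelihood ratio of one draw thus differs from one by at most $O(\varepsilon)|\ell(\omega_t(X))|$. If $n=\infty$, this is zero almost surely by \eqref{eq:small}. Otherwise the chi-squared divergence of one draw is $O(\varepsilon^2/n)$, and the Kullback--Leibler divergence of all $n(T+1)$ draws is $O(\varepsilon^2)$. Take $\varepsilon_0$ small enough that it is at most $1/2$. Pinsker's inequality gives the result.
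\end{proof}

\subsection{Proof of Corollary~\ref{cor:iff} (Exact Identification Condition)}

\begin{proof}
Sufficiency is Theorem~\ref{thm:suff}. If \eqref{eq:balance} has no solution at date $j$, then $\omega_j^*$ lies outside the space $\{\E[w(X)\omega_j(X)]:\|w\|_2<\infty\}$. This space is finite dimensional and hence closed. Thus $\Delta_\infty(f,j)>0$, and Theorem~\ref{thm:nec} shows that $\ATT(f,j)$ is not identified.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count} (Waves and Cells)}

\begin{proof}
There are finitely many pairs $(f,t)$, so fix one. Put $d=(L+1)K$. The definition of $L$ gives
\begin{equation}\label{eq:L}
(L-1)(q-1)+2\le K\le L(q-1)+1.
\end{equation}

\emph{Step 1: Generic properties.} Discard the boundary of the parameter space. On the interior, use the kernels and the masses $\sigma(x)=\pi_xs_0(x)$ and $\rho_j(x)=\pi_xp_j(x)$ as coordinates, where $\pi_x=\Pr(X=x)$. This is a diffeomorphism onto an open subset of the affine space in which kernel columns sum to one and $\sum_x\ip{1}{\sigma(x)}=1$. Each property below follows from a matrix with polynomial entries having full rank. It therefore holds almost everywhere if that rank is attained at one point of the affine space, and this point may have negative entries. The ranks are unaffected by a common rescaling of the masses, so their normalization can also be ignored.

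I choose points with all $P_j=I$. The first $q-1$ rows of each $B_j$ and $C_{j,r}$ are free. Together with the row of ones, they span the rows of that kernel. The row $y^\top B_t$ is also free, because $y$ is nonconstant. The following properties then hold almost everywhere.

(a) \emph{If $L\le t\le T-L+1$, Assumption~\ref{as:obs} holds with $\bar t=t$.} Each map in that assumption contains at least $L(q-1)$ free rows. By \eqref{eq:L}, these and the row of ones can be made to span $\R^K$.

(b) \emph{In each line of the following table, some $\nu\in\R^K$ with mass zero is annihilated by the maps in the middle column but not by the row on the right.}
\[
\begin{array}{lll}
f<L: & B_jP_{j:0}\ \ (0\le j<f), & y^\top B_tP_{t:0};\\[2pt]
T-t+1<L: & C_{t,r}\ \ (t\le r\le T), & y^\top B_tP_t;\\[2pt]
t\ge L: & B_jP_{j:t-L}\ \ (t-L<j<t),\quad & y^\top B_tP_{t:t-L}.
\end{array}
\]
Each line has at most $L-1$ maps in the middle. Their free rows, the row of ones and the row on the right number at most $K$ by \eqref{eq:L}, so they can be made linearly independent.

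(c) \emph{If $G\ge d$ and $j\ge L$, the windows $\omega_j(x)$ span $\R^d$.} With identity transitions,
\[
\pi_x\omega_j(x)=\Big(\sigma(x)-\sum_{i\le j-L}\rho_i(x);\ \rho_{j-L+1}(x),\dots,\rho_j(x)\Big),
\]
and these $G$ vectors can be chosen arbitrarily.

(d) \emph{If $G<d$ and $t\ge L$, the vectors $\omega_t(x)$ and $\omega_t^*$ are linearly independent.} If $f\le t-L$, then $\omega_t^*=(\sum_x\rho_f(x);0,\dots,0)$. Its first block can be chosen separately from the cell windows, so all $G+1$ vectors can be made distinct unit vectors. If $f>t-L$, then $\omega_t^*$ is minus the projection of $\sum_x\pi_x\omega_t(x)$ on the block of $p_f$. Take a unit vector $u_1$ in that block and a unit vector $u_2$ in the first block. Let $\pi_1\omega_t(1)=u_1+u_2$, and assign the other $G-1\le d-2$ cells distinct unit vectors different from $u_1$ and $u_2$. The span of all $G+1$ vectors contains $u_1$, and hence $u_2$. It therefore has dimension $G+1$.

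Fix an interior parameter with properties (a)--(d).

\emph{Step 2: Sufficiency.} Suppose \eqref{eq:count} holds, and let $f\le j\le t$. By (c), equation \eqref{eq:balance} has a solution. By (a) and (c), the observed windows $z_j(x)$ span a space of dimension $d$. In any other model in $\mathcal M(K,q,G)$ with the same data, these windows lie in the image of $Z_j'$, whose domain is $\R^d$. Hence $Z_j'$ is injective. The last paragraph of Appendix~\ref{app:suff} shows that $\kappa_{f,t}'=\kappa_{f,t}$.

\emph{Step 3: Too few early waves.} Suppose $f<L$. Take $\nu$ from the first line of (b) and let $\nu_j=P_{j:0}\nu$. In each cell, set
\[
s_j'=s_j+\varepsilon\ip{1}{p_f}\nu_j\ \ (j<f),\qquad
p_f'=p_f+\varepsilon\ip{1}{p_f}\nu_{f-1},\qquad
C_f'=C_f(I-\varepsilon\,\nu_{f-1}\otimes1),
\]
and change nothing else. The recursion in \eqref{eq:system} holds, since $s_{f-1}'-p_f'=s_{f-1}-p_f$. The donor measures are unchanged because $B_j\nu_j=0$ for $j<f$. Also $C_f'p_f'=C_fp_f$, because $\nu_{f-1}$ has mass zero. For small $\varepsilon$, interiority and Lemma~\ref{lem:linear}(b) give a model in $\mathcal M(K,q,G)$ with the same data. Its counterfactual is $\kappa_{f,t}+\varepsilon\Pr(F=f)B_t\nu_t$, so its ATT is different.

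\emph{Step 4: Too few late waves.} Suppose $T-t+1<L$, and take $\nu$ from the second line of (b). Set
\[
p_t'=p_t-\varepsilon\ip{1}{s_{t-1}-p_t}\nu,\qquad P_t'=P_t(I-\varepsilon\,\nu\otimes1),
\]
and change nothing else. Then $s_{t-1}-p_t'=(I+\varepsilon\,\nu\otimes1)(s_{t-1}-p_t)$, so $s_t'=s_t$. Moreover, $C_tp_t'=C_tp_t$. For small $\varepsilon$ this is again a model in the class with the same data. Direct substitution gives
\[
\kappa_{f,t}'=\kappa_{f,t}-\varepsilon\,m\,B_tP_t\nu,
\]
where $m=\Pr(F=f)$ if $f<t$ and $m=\Pr(F\ge t)$ if $f=t$. The ATT is different.

\emph{Step 5: Too few cells.} Suppose the first two inequalities in \eqref{eq:count} hold but $G<d$. Assumption~\ref{as:obs} holds by (a). Assumption~\ref{as:reg} holds by interiority and the third line of (b). By (d), $\Delta_\infty(f,t)>0$. Theorem~\ref{thm:nec} gives a model in $\mathcal M(K,q,G)$ with the same data and a different ATT.
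\end{proof}

\subsection{Proof of Proposition~\ref{prop:rate} (Upper Bound)}

\begin{proof}
Let $D$ be the sum over all waves of the absolute errors in the sample frequencies of $(X,Y_r,F_r)$. Then $\E D=O(n^{-1/2})$, with a constant depending on $G$, $q$ and $T$. For $\|\Gamma\|\le M$, the sample objective is within $(1+M)D$ of $\sum_x\pi_x\|(\Gamma-\Gamma_j)z_j(x)\|$. The latter vanishes at $\Gamma_j$, so
\[
\sum_x\pi_x\|(\hat\Gamma_j-\Gamma_j)z_j(x)\|\le2(1+M)D.
\]
Markov kernels do not increase total variation, which gives $\|Z_j\|\le L+T$. For any $w$, write $z_j^*=Z_j\{\omega_j^*-\E[w(X)\omega_j(X)]\}+\E[w(X)z_j(X)]$. Since $\max_x|w(x)|\le\underline\pi^{-1/2}\|w\|_2$,
\[
\|(\hat\Gamma_j-\Gamma_j)z_j^*\|\le2M(L+T)\big\|\omega_j^*-\E[w(X)\omega_j(X)]\big\|+2(1+M)\underline\pi^{-1/2}D\|w\|_2.
\]
Take expectations and then the infimum over $w$. The expected left-hand side is $O(\Delta_n(f,j))$. Next,
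\[
\|\hat\kappa_{f,j}-\kappa_{f,j}\|\le\|(\hat\Gamma_j-\Gamma_j)z_j^*\|+M\Big(D+\sum_{f\le i<j}\|\hat\kappa_{f,i}-\kappa_{f,i}\|\Big).
\]
Induction bounds the expected error by a constant times $n^{-1/2}+\max_j\Delta_n(f,j)$. Finally, $\|\omega_f^*\|=\Pr(F=f)$ and $\|\E[w(X)\omega_f(X)]\|\le(L+1)\|w\|_2$. Hence $\Delta_n(f,f)\ge n^{-1/2}\Pr(F=f)/(L+1)$, which absorbs the term $n^{-1/2}$.
\end{proof}

With finitely many states, the alternative in Theorem~\ref{thm:nec} satisfies \eqref{eq:gamma} with $\Gamma_j'=\Gamma_j+(A_j'-\Gamma_jZ_j')(Z_j')^+=\Gamma_j+O(\varepsilon)$, where the constant now also depends on the kernels. If $M>\max_j\|\Gamma_j\|$ and $\varepsilon_0$ is small, the upper and lower bounds therefore concern the same class.

\subsection{Proof of Proposition~\ref{prop:clt} (Asymptotic Normality)}

\begin{proof}
The two sets of respondents are independent given the cell. Thus $\hat\Sigma_j$ and $\hat H_j$ are averages of i.i.d.\ terms with means $\Sigma_j$ and $H_j=\Gamma_j\Sigma_j$. Together with the cohort frequencies, they satisfy a joint central limit theorem.

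Suppress $j$ and let $\Pi=\Sigma\Sigma^+$. Almost every $z(x)$ lies in the range of $\Sigma$, so \eqref{eq:balance} gives $\Pi z^*=z^*$. Hence $H\Sigma^+z^*=\Gamma z^*=\kappa$. Also $H=H\Pi=\bar\Gamma\Sigma$.

Let $\tau$ be half the smallest positive eigenvalue of $\Sigma$. For a symmetric matrix $W$ near $\Sigma$, let $S(W)$ invert the eigenvalues above $\tau$ and set the others to zero. The map $S$ is smooth near $\Sigma$, because it equals $(2\pi\mathrm i)^{-1}\oint\zeta^{-1}(\zeta I-W)^{-1}d\zeta$ on a fixed contour that encloses the positive eigenvalues of $\Sigma$ and excludes zero. Since $\hat\Sigma-\Sigma=O_p(G^{-1/2})$, Weyl's inequality gives $\hat\Sigma^\#=S(\hat\Sigma)$ with probability tending to one.

Differentiate the identity $S(W)WS(W)=S(W)$ at $\Sigma$ and multiply by $\Pi$ on both sides. This yields $\Pi\,dS\,\Pi=-\Sigma^+\,d\Sigma\,\Sigma^+$. Using $H=H\Pi$ and $z^*=\Pi z^*$,
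\[
d\{HS(\Sigma)z^*\}=(dH-\bar\Gamma\,d\Sigma)\,\Sigma^+z^*+\bar\Gamma\,dz^*.
\]
Because $H-\bar\Gamma\Sigma=0$, the delta method and induction over $j$ give
\[
\hat\kappa_{f,j}-\kappa_{f,j}=\mathbb P_G\psi_j+o_p(G^{-1/2}),
\]
with $\psi_j$ as in \eqref{eq:psi}. Differentiating the ratio \eqref{eq:att} gives $\psi$ and the normal limit. The variable $\psi$ is an affine function of finitely many square-integrable cell statistics, and its coefficients are estimated consistently. Its plug-in sample variance is therefore consistent.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bridge} (Identification by a Bridge Equation)}

\begin{proof}
Solving \eqref{eq:system} gives $s_i=P_{i:0}s_0-\sum_{j\le i}P_{i:j-1}p_j$. Substitute this expression into \eqref{eq:bridge} and move all terms to the left. The result has the form
\[
\ip{g_0}{s_0(x)}+\sum_{j=1}^t\ip{g_j}{p_j(x)}=0,
\]
with functions $g_j$ that do not depend on $x$. Every term is absolutely integrable, because $P_{i:j-1}p_j(x)\le P_{i:0}s_0(x)$ and the latter is the law of $U_i$ given $X=x$. The measures $a_i$ with $i<f$ do not involve $p_f$, so
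\[
g_f(u)=\sum_{r=f}^T\ip{\delta_{f,r}}{C_{f,r}(\cdot\mid u)}-\ip{y}{(B_tP_{t:f-1})(\cdot\mid u)}.
\]
Completeness implies that $g_f=0$ almost everywhere with respect to $\E p_f(X)$. Integrating against this measure and using Lemma~\ref{lem:linear}(a) gives $\sum_r\ip{\delta_{f,r}}{\E c_{f,r}(X)}=\ip{y}{\kappa_{f,t}}$. Division by $\Pr(F=f)$ completes the proof.
\end{proof}

\end{document}
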